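# A short proof of fractional and linear response for hyperbolic attractors with discontinuous observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baladi, Kuna and Lucarini proved that the SRB average of a Sobolev observable depends Hölder continuously on a hyperbolic attractor. Their proof rests on spectral perturbation theory in anisotropic Banach spaces. We prove their theorem, with the same exponent, by three elementary estimates that use only classical hyperbolic theory. The proof also removes their bunching hypothesis and needs only a $C^2$ family. The same tools give their second theorem, linear response for transversal Heaviside observables, under weaker hypotheses.

## 1. Results

Let $M$ be a smooth Riemannian manifold of dimension $d$ with volume $m$. Let $f_t$ be diffeomorphisms of $M$, with $t$ in an open interval $I\ni0$. We call the family $C^k$ if $(t,x)\mapsto f_t(x)$ is $C^k$. Assume that there is a relatively compact open set $V$ with $f_t(\overline V)\subset V$ such that each $\Lambda_t=\bigcap_{n\ge0}f_t^n(V)$ is a transitive hyperbolic attractor. Let $E^s_t\oplus E^u_t$ be its splitting and $\rho_t$ its SRB measure. We write $\mu(F)=\int F\,d\mu$. Put

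$$
J_t=\lim_{n\to\infty}\min_{\Lambda_t}|\det Df_t^n|^{1/n},\qquad
\nu_t=\lim_{n\to\infty}\max_{\Lambda_t}\|Df_t^n|_{E^s_t}\|^{1/n},\qquad
\sigma(t)=\frac{|\log J_t|}{|\log\nu_t|}.
$$

### Previous results

Ruelle [R3] (see also Jiang [J]) proved that $t\mapsto\rho_t(F)$ is differentiable for smooth $F$. Gouëzel and Liverani [GL] gave a spectral proof. Demers and Liverani [DL] obtained Hölder response for piecewise Hölder observables in dimension two.

The main theorem of Baladi, Kuna and Lucarini [BKL, Theorem 2.1] concerns a $C^{2+\beta}$ family of $C^3$ diffeomorphisms and an observable $\theta$ in the Sobolev space $H^r_p$, where $1<p<\infty$ and $0<r<1/p$. Its first version claimed Hölder response with every exponent $\alpha<r$, but Galatolo found a counterexample. The valid statement is the one in the corrigendum:

> Suppose that the weakest expansion rate $\nu_{u,t}$ satisfies the bunching condition $\nu_{u,t}^{-\beta}<J_t^{1/p}$. Then there is $\epsilon_1>0$ such that $t\mapsto\rho_t(\theta)$ is $\alpha$-Hölder on $[-\epsilon_1,\epsilon_1]$ whenever $0<\alpha<r-\frac1p\sup_{|t|<\epsilon_1}\sigma(t)$.

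Their second theorem [BKL, §3] gives differentiability, with response formulas, for $\theta=h\,\Theta(g-a)$, where $\Theta$ is the Heaviside function. It assumes a $C^3$ family of $C^4$ maps, $h\in C^3$, $g\in C^4$, and a regular value $a$ such that $\{g=a\}\cap\operatorname{supp}h$ is foliated by admissible stable leaves. Porte [Po] extended it to Dirac observables of Anosov maps by the same method. I know of no other proofs of the two theorems.

### What we prove

Let $1\le p<\infty$ and $0<r\le1$. Write $\theta\in N^r_p$ if, for every smooth cutoff $\zeta$ compactly supported in a chart, $u=\zeta\theta$ satisfies

$$
\|u\|_{L^p}+\sup_{v\ne0}|v|^{-r}\|u(\cdot+v)-u\|_{L^p}<\infty. \tag{1}
$$

This class contains $H^r_p$ [Ste, Ch. V]. For $p=r=1$ it contains $h\,\Theta(g-a)$ whenever $h,g\in C^1$ and $a$ is a regular value of $g$.

**Theorem A.** *Let the family be $C^2$, let $I'\subset I$ be a compact interval, and let $\theta\in N^r_p$. If*

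$$0<\alpha<r-\frac1p\sup_{t\in I'}\sigma(t),$$

*then $t\mapsto\rho_t(\theta)$ is $\alpha$-Hölder on $I'$.*

Since $\rho_t$ may be singular, $\rho_t(\theta)$ needs a definition. We show that $\rho_t$-almost every point is a Lebesgue point of $\theta$, and we integrate the Lebesgue values. On $H^r_p$ this is the continuous extension of $\rho_t$ from smooth functions, which is the meaning used in [BKL].

Theorem A contains the corrected theorem of [BKL]. Indeed, if $\epsilon_1$ is a continuity point of the monotone function $e\mapsto\sup_{|t|\le e}\sigma(t)$, then the suprema over $|t|<\epsilon_1$ and $|t|\le\epsilon_1$ agree.

For the second theorem, fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$, and $\chi'>0$ in between. Put $X_t=(\partial_tf_t)\circ f_t^{-1}$.

**Theorem B.** *Let the family be $C^3$, and let $\theta=h\,\Theta(g-a)$ with $h,g\in C^1$. Assume that $dg|_{E^u_0}\ne0$ at every point of $\Lambda_0\cap\{g=a\}\cap\operatorname{supp}h$. Put $\theta^\varepsilon=h\,\chi((g-a)/\varepsilon)$. Then for $t$ near $0$ the limits*

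$$\kappa_k(t)=\lim_{\varepsilon\downarrow0}\rho_t\big(d(\theta^\varepsilon\circ f_t^k)(X_t)\big),\qquad k\ge0,$$

*exist and decay exponentially in $k$. The function $t\mapsto\rho_t(\theta)$ is $C^1$ near $0$, with derivative $\sum_{k\ge0}\kappa_k(t)$.*

The foliation hypothesis of [BKL] implies ours. The tangent space of an admissible stable leaf is complementary to $E^u_0$, so the nonzero form $dg$ cannot vanish on both.

The response formulas of [BKL] also follow. Let $\mathcal L_t$ be the push-forward of distributions by $f_t$, and pair distributions with $\theta$ by smoothing the jump as above. By definition,

$$\kappa_k(t)=-\big(\mathcal L_t^k\operatorname{div}(\rho_tX_t)\big)(\theta).$$

So our series is both their linear response series and their fluctuation-dissipation series. It is also the Neumann series of their resolvent formula $-\big((1-\mathcal L_t)^{-1}\operatorname{div}(\rho_tX_t)\big)(\theta)$. We do not need mixing for its convergence.

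### The simplification

The proof of the main theorem in [BKL] uses the Fourier-analytic spaces of Baladi and Tsujii [BT], spectral gaps at two levels of regularity, and three nested systems of cones. It adapts the perturbation theorem of [GL] to these spaces and bootstraps it to obtain linear response in a sharper anisotropic norm. It then mollifies $\theta$.

We keep only the mollification, and replace everything else by two observations.

1. A change of variables bounds the $\rho_t$-measure of small balls. This is where $\sigma(t)$ comes from.
2. Put $\tau=|t-s|$. To pass from $\rho_s$ to $\rho_t$, one moves mass by $O(\tau)$ and reweights it. At scale $\tau$, the relative change of weight is only $O(\tau\log(1/\tau))$.

No linear response theorem is used for Theorem A, whose proof is §3. For Theorem B we prove Ruelle's formula along the way. The idea of transporting all the measures to one attractor goes back to [KKPW] and [R3].

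## 2. Classical facts

Both theorems are local in $t$. We work near $t=0$ and write $f,\Lambda,\rho,X$ for $f_0,\Lambda_0,\rho_0,X_0$. We may take observables to be real. Constants $C>0$ and $\lambda,\gamma\in(0,1)$ do not depend on $t$ near $0$, and $\|\cdot\|_\gamma$ is the norm of $C^\gamma(\Lambda)$.

By the spectral decomposition, $\Lambda$ is a finite disjoint union of mixing attractors of an iterate $f^q$. These persist for small $t$, and $\rho_t$ is the average of their SRB measures. Passing to an iterate and to one piece does not change $\sigma(t)$. We therefore assume that $f|_\Lambda$ is mixing, and return to this point at the end of §4.

**(F1) Structural stability** [KH, §§18.2, 19.1], [R3, §1]. Let $P_t$ be the projection onto $E^u_t$ along $E^s_t$. For a $C^k$ family, $k\ge2$, there are homeomorphisms $\pi_t:\Lambda\to\Lambda_t$ with $\pi_0=\mathrm{id}$ and $f_t\circ\pi_t=\pi_t\circ f$. The maps $\pi_t$ and $P_t\circ\pi_t$ are Hölder on $\Lambda$, uniformly in $t$. They are $C^{k-1}$ functions of $t$ in the uniform topology.

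(The dependence of $\pi_t$ on $t$ is the implicit function theorem for $\pi=f_t\circ\pi\circ f^{-1}$ in $C^0(\Lambda,M)$. Then $P_t\circ\pi_t$ is a spectral projection of the $C^{k-1}$ family of hyperbolic operators that $Df_t\circ\pi_t$ induces on continuous vector fields.)

**(F2) Equilibrium states** [Bo], [R1, Ch. 7], [PP, Chs. 2–4]. For $\phi\in C^\gamma(\Lambda)$ there is a unique invariant probability $\mu_\phi$ maximizing $\operatorname{Ent}(\mu)+\mu(\phi)$, where $\operatorname{Ent}$ is the entropy. For $G,\psi\in C^\gamma(\Lambda)$, the function $\phi\mapsto\mu_\phi(G)$ is smooth on $C^\gamma(\Lambda)$, and

$$
\frac{d}{du}\Big|_{u=0}\mu_{\phi+u\psi}(G)=\sum_{k\in\mathbb Z}\operatorname{Cov}_{\mu_\phi}(G\circ f^k,\psi), \tag{2}
$$

$$
|\operatorname{Cov}_{\mu_\phi}(G\circ f^k,\psi)|\le C\lambda^{|k|}\|G\|_\gamma\|\psi\|_\gamma. \tag{3}
$$

Here $C$ and $\lambda$ are uniform for $\phi$ in bounded sets. These facts come from the Ruelle–Perron–Frobenius theorem for subshifts of finite type; see [Sto, Theorem 2.1] for explicit constants.

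**(F3) The SRB measure** [Bo, Ch. 4]. Put $\phi_t=-\log|\det(Df_t|_{E^u_t})|\circ\pi_t$ and $\mu_t=\mu_{\phi_t}$. Then $\rho_t=(\pi_t)_*\mu_t$. Moreover $\operatorname{Ent}(\mu)+\mu(\phi_t)\le0$ for every $f$-invariant probability $\mu$ on $\Lambda$, with equality for $\mu=\mu_t$.

**(F4) Bounded distortion** [PS], [BP, Ch. 8]. The conditional measures of $\rho_t$ on local unstable discs have densities $\varrho$ with $\varrho(x)/\varrho(y)\le C$. Local stable holonomies between discs of bounded curvature, tangent to a narrow unstable cone, have Jacobian in $[C^{-1},C]$.

(Both quantities are infinite products of ratios of Jacobians, with $n$-th factor $1+O(\lambda^n)$. The bounds depend only on the hyperbolicity constants and the $C^2$ norms of $f_t^{\pm1}$ near $\Lambda$, so they are uniform in $t$.)

For a $C^2$ family, (F1) gives

$$
\sup_{x\in\Lambda}\operatorname{dist}(\pi_tx,\pi_sx)+\|\phi_t-\phi_s\|_\infty\le C|t-s|,\qquad\|\phi_t\|_\gamma\le C. \tag{4}
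$$

## 3. Proof of Theorem A

By compactness it suffices to work near one point of $I'$, which we call $0$. Put $\sigma=p(r-\alpha)$, so that $\sigma>\sigma(0)$.

### The measure of balls

**Lemma 1.** *For $t$ near $0$, every ball of radius $\delta\le1$ has $\rho_t$-measure at most $C\delta^{d-\sigma}$.*

*Proof.* Choose $\nu\in(\nu_0,1)$ with $\nu^\sigma<J_0$. Replacing $f_t$ by a high iterate, and $\nu$ by the same power, we may assume that $\|Df|_{E^s}\|<\nu$ and $|\det Df|>\nu^\sigma$ on $\Lambda$. Let $W^s_t(x)$ be the closed stable disc of a small fixed radius $\ell<1$ at $x\in\Lambda_t$. For small $t$, the map $f_t$ contracts these discs by the factor $\nu$, and $|\det Df_t|\ge\nu^\sigma$ on them.

For compact $A\subset\Lambda_t$ put $\widehat A=\bigcup_{x\in A}W^s_t(x)$. We claim that

$$\rho_t(A)\le C\,m(\widehat A). \tag{5}$$

Cover $\Lambda$ by finitely many open coordinate boxes $B^u\times B^s$, much smaller than $\ell$, with axes along $E^u$ and $E^s$ at the centre. For small $t$ they cover $\Lambda_t$. Each point of $\Lambda_t$ in a box lies on an unstable disc $W$ that is a graph over $B^u$. By (F4), the conditional measure of $\rho_t$ on $W$ is at most $C$ times the volume $m_W$ of $W$.

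For each $v\in B^s$, stable holonomy maps $A\cap W$ into the horizontal slice of $\widehat A$ at height $v$. By (F4), this slice has volume at least $C^{-1}m_W(A)$. Integrating over $v$ gives $m_W(A)\le Cm(\widehat A)$. Averaging over $W$ and summing over the boxes gives (5).

Now let $B$ be a closed ball of radius $\nu^n$, and let $A=\Lambda_t\cap f_t^{-n}B$. Then $f_t^n\widehat A$ lies in the concentric ball of radius $2\nu^n$. By invariance, (5) and a change of variables,

$$
\rho_t(B)=\rho_t(A)\le Cm(\widehat A)\le C\nu^{-n\sigma}m(f_t^n\widehat A)\le C\nu^{n(d-\sigma)}.
$$

The lemma follows by choosing $n$ with $\nu^{n+1}<\delta\le\nu^n$. ∎

### Reweighting

The point of the next lemma is that its main term involves only the $L^1$ norm of $G$.

**Lemma 2.** *Let $s,t$ be near $0$, let $\tau=|t-s|$, and let $N\ge1$ be an integer with $N\tau\le1$. For every $G\in C^\gamma(\Lambda)$,*

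$$|\mu_t(G)-\mu_s(G)|\le CN\tau\,\mu_s(|G|)+C\lambda^N\|G\|_\gamma.$$

*Proof.* Put $\psi=\phi_t-\phi_s$ and $\xi_u=\mu_{\phi_s+u\psi}$ for $0\le u\le1$. In (2), bound each term with $|k|<N$ by $2\|\psi\|_\infty\,\xi_u(|G|)$, and bound the other terms by (3). With (4), this gives

$$
\Big|\frac{d}{du}\xi_u(G)\Big|\le CN\tau\,\xi_u(|G|)+C\lambda^N\|G\|_\gamma. \tag{6}
$$

Apply (6) first to $|G|$, whose Hölder norm is at most $\|G\|_\gamma$. Since $N\tau\le1$, Gronwall's inequality gives

$$\xi_u(|G|)\le C\mu_s(|G|)+C\lambda^N\|G\|_\gamma.$$

Insert this in (6) and integrate over $u$. ∎

### Mollification

By a partition of unity we may assume that $\theta$ is compactly supported in one chart, which we identify with an open subset of $\mathbb R^d$. Normalize its norm (1) to be at most $1$.

Let $\eta$ be a smooth probability density supported in the unit ball. For $\delta$ at most a small fixed $\delta_0$, put $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$ and $\theta_\delta=\theta*\eta_\delta$. Then $\|\theta_\delta\|_{C^1}\le C\delta^{-d-1}$. Define the mean oscillation

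$$O_\delta(x)=\delta^{-2d}\iint_{B(x,2\delta)^2}|\theta(y)-\theta(z)|\,dy\,dz.$$

Both $\theta_\delta$ and $O_\delta$ are supported in a fixed compact part of the chart, and we extend them by zero. By Jensen's inequality, Fubini's theorem, Lemma 1 and (1),

$$
\rho_t(O_\delta)^p\le\rho_t(O_\delta^p)\le C\delta^{-2d}\,\delta^{d-\sigma}\int_{|v|\le4\delta}\|\theta(\cdot+v)-\theta\|_{L^p}^p\,dv\le C\delta^{rp-\sigma}=C\delta^{p\alpha}. \tag{7}
$$

If $|x-x'|\le\delta$ and $\delta/2\le\delta'\le\delta$, then

$$
|\theta_\delta(x)-\theta_{\delta'}(x')|=\Big|\iint\eta_\delta(x-y)\,\eta_{\delta'}(x'-z)\,\big(\theta(y)-\theta(z)\big)\,dy\,dz\Big|\le C\,O_\delta(x). \tag{8}
$$

By (7), the sum of $O_\delta(x)$ over dyadic $\delta\le\delta_0$ is finite for $\rho_t$-almost every $x$. At such a point $O_\delta(x)\to0$, and $\theta_\delta(x)$ converges by (8). So $x$ is a Lebesgue point, and we take the limit as the value $\theta(x)$. Summing (8) over dyadic scales and using (7) gives

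$$
\rho_t(|\theta-\theta_\delta|)\le C\delta^\alpha,\qquad\rho_t(|\theta|)+\rho_t(|\theta_\delta|)\le C. \tag{9}
$$

The second bound follows from the first because $\theta_{\delta_0}$ is bounded. It shows in particular that $\theta\mapsto\rho_t(\theta)$ is continuous on $H^r_p$.

Let $\tau=|t-s|>0$ be small, and take $\delta=C_0\tau$ with $C_0$ a large constant. By (F3),

$$
\rho_t(\theta_\delta)-\rho_s(\theta_\delta)=\mu_t(\theta_\delta\circ\pi_t-\theta_\delta\circ\pi_s)+(\mu_t-\mu_s)(\theta_\delta\circ\pi_s).
$$

By (4), (8) and (7), the first term has modulus at most $C\rho_t(O_\delta)\le C\tau^\alpha$.

For the second term, let $N$ be the least integer with $\lambda^N\le\tau^{d+2}$. Then $N=O(\log(1/\tau))$, so $N\tau\le1$. Lemma 2 and (9) bound the term by

$$CN\tau\,\rho_s(|\theta_\delta|)+C\lambda^N\delta^{-d-1}\le C\tau\log(1/\tau).$$

Finally, use (9) to replace $\theta_\delta$ by $\theta$. Since $\alpha<1$,

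$$|\rho_t(\theta)-\rho_s(\theta)|\le C\tau^\alpha+C\tau\log(1/\tau)\le C'\tau^\alpha.$$

This proves Theorem A. ∎

## 4. Proof of Theorem B

The family is now $C^3$. A dot denotes $\partial_t$ at $t=0$. By Lemma 2 and (4), $\mu_t$ and $\rho_t$ are weakly continuous in $t$.

### Integration by parts from the variational principle

Let $\nabla$ be the Levi-Civita connection and let $P=P_0$. Write $v^u=Pv$, $v^s=v-Pv$, and $f_*Z=(Df\,Z)\circ f^{-1}$. Over $\Lambda$ define

$$
b(v)=\operatorname{tr}\big(P\,(Df)^{-1}\nabla_vDf\big),\qquad
\omega(v)=\sum_{k\ge0}b(Df^kv^s)-\sum_{k<0}b(Df^kv^u),
$$

and, for a $C^1$ vector field $Z$ on $M$,

$$\mathcal DZ=\operatorname{tr}(P\,\nabla Z)+\omega(Z).$$

The $k$-th term of $\omega$ has supremum norm $O(\lambda^{|k|})$ and Hölder norm $O(C^{|k|})$. By interpolation, $\omega$ is Hölder with a smaller exponent. The same definitions for $f_t$ give operators $\mathcal D_t$. Their coefficients are uniformly Hölder, and jointly continuous on $\{(t,x):x\in\Lambda_t\}$.

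The operator $\mathcal D$ is Ruelle's unstable divergence [R3], written in a form close to the equivariant divergence formula of Ni and Tong [NT]. The derivative of the determinant below is in the spirit of [R2].

For continuous functions on $\Lambda$, write $u\sim w$ if $\mu(u)=\mu(w)$ for all invariant probabilities $\mu$. This relation is linear, is closed under uniform limits, and satisfies $u\circ f\sim u$.

**Lemma 3.** $-\dot\phi\sim\mathcal DX$.

*Proof.* Put $Y=\dot\pi$. Differentiating $\pi_t\circ f=f_t\circ\pi_t$ gives $Y=X+f_*Y$. By hyperbolicity,

$$Y=\sum_{k\ge0}f_*^kX^s-\sum_{k<0}f_*^kX^u. \tag{10}$$

Identify $T_{\pi_tx}M$ isometrically with $T_xM$ by parallel transport along the short geodesic. Then $Df_t\circ\pi_t$ becomes a map $A_t(x):T_xM\to T_{fx}M$, and $P_t\circ\pi_t$ becomes a projection $Q_t(x)$. We have

$$A_tQ_t=(Q_t\circ f)A_t,\qquad A_0=Df,\qquad\dot A=(\nabla X\circ f)\,Df+\nabla_YDf.$$

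For small $t$, the projection $Q_t$ maps $E^u$ isomorphically onto $\operatorname{im}Q_t$. Define $\widetilde A_t(x):E^u_x\to E^u_{fx}$ by

$$(Q_t\circ f)\widetilde A_t=A_tQ_t=(Q_t\circ f)A_t\quad\text{on }E^u.$$

Taking determinants in the first equality shows that $-\phi_t$ and $\log|\det\widetilde A_t|$ differ by a coboundary. Differentiating the two outer terms at $t=0$, the terms containing $\dot Q$ cancel, and we get $\partial_t\widetilde A_t|_{t=0}=(P\circ f)\dot A|_{E^u}$. Hence

$$-\dot\phi\sim\operatorname{tr}(PA_0^{-1}\dot A)=\operatorname{tr}(P\nabla X)\circ f+b(Y).$$

Expand $b(Y)$ by (10) and compose its $k$-th term with $f^k$. This gives $b(Y)\sim\omega(X)$. ∎

**Lemma 4.** *For every $C^1$ function $F$ and every $C^1$ vector field $Z$,*

$$\rho\big(dF(Z^u)\big)=-\rho(F\,\mathcal DZ). \tag{11}$$

*Proof.* By (F3), $\operatorname{Ent}(\rho)+\rho(\phi_t)\le0$, with equality at $t=0$. So $\rho(\dot\phi)=0$, and Lemma 3 gives $\rho(\mathcal DX)=0$.

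Apply this to the family obtained by composing $f$ with the flow of an arbitrary smooth compactly supported vector field $Z$. We get $\rho(\mathcal DZ)=0$. By approximation, this holds for all $C^1$ fields. Now replace $Z$ by $FZ$ and use

$$\mathcal D(FZ)=F\,\mathcal DZ+dF(Z^u).\qquad∎$$

**Lemma 5 (Ruelle's formula).** *For every $C^1$ function $F$,*

$$\frac d{dt}\rho_t(F)=\sum_{k\ge0}\rho_t\big(d(F\circ f_t^k)(X_t)\big).$$

*Proof.* It suffices to treat $t=0$. We first check that $\phi_t$ is differentiable at $0$ in a Hölder norm. By (F1), $R_t=\phi_t-\phi_0-t\dot\phi$ satisfies $\|R_t\|_\infty=O(t^2)$. With (4), this gives, for all small $t\ne0$,

$$|\dot\phi(x)-\dot\phi(y)|\le C\operatorname{dist}(x,y)^\gamma/|t|+C|t|.$$

Optimizing over $t$ shows that $\dot\phi\in C^{\gamma/2}$. So $R_t$ is bounded in $C^{\gamma/2}$, and interpolation gives $\|R_t\|_{\gamma/8}=O(|t|^{3/2})$, as required.

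Now write

$$\rho_t(F)-\rho(F)=\mu_t(F\circ\pi_t-F)+(\mu_t-\mu_0)(F).$$

By weak continuity of $\mu_t$ and (10), the derivative of the first term at $0$ is

$$\rho(dF(Y))=\sum_{k\ge0}\rho\big(d(F\circ f^k)(X^s)\big)-\sum_{k<0}\rho\big(d(F\circ f^k)(X^u)\big).$$

By Lemma 3, the potentials $\phi_0+u\dot\phi$ and $\phi_0-u\,\mathcal DX$ have the same equilibrium state. By (2), the identity $\rho(\mathcal DX)=0$ and (11), the derivative of the second term is therefore

$$-\sum_{k\in\mathbb Z}\rho\big((F\circ f^k)\,\mathcal DX\big)=\sum_{k\in\mathbb Z}\rho\big(d(F\circ f^k)(X^u)\big).$$

Adding the two derivatives proves the lemma. ∎

### Passing to the Heaviside function

Assume $a=0$, and put

$$\kappa_k(t,\varepsilon)=\rho_t\big(d(\theta^\varepsilon\circ f_t^k)(X_t)\big),\qquad
\varsigma_{t,\varepsilon}=\varepsilon^{-1}\chi'(g/\varepsilon)\,\rho_t.$$

**Step 1: the measure near the jump.** Let $S=\Lambda\cap\{g=0\}\cap\operatorname{supp}h$. By hypothesis, the continuous vector field $Z_0=P^*\operatorname{grad}g$ satisfies $dg(PZ_0)=|Z_0|^2>0$ on $S$. Smoothing and rescaling it, we get a smooth field $Z$ and an open set $U\supset S$ with

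$$dg(P_tZ)\ge1\quad\text{on }\Lambda_t\cap U\text{, for all small }t.$$

By compactness there are $\varepsilon_0>0$ and a compact set $K\subset U$ that contains $\Lambda_t\cap\{|g|\le\varepsilon_0\}\cap\operatorname{supp}h$ for all small $t$.

For $\zeta\in C_c^\infty(U)$, apply (11) for the map $f_t$ to the function $\chi(g/\varepsilon)$ and the field $\zeta Z$:

$$
\varsigma_{t,\varepsilon}\big(\zeta\,dg(P_tZ)\big)=-\rho_t\big(\chi(g/\varepsilon)\,\mathcal D_t(\zeta Z)\big). \tag{12}
$$

The right side is bounded uniformly in $t$ and $\varepsilon$. So the positive measures $\varsigma_{t,\varepsilon}$ are uniformly bounded on each compact subset of $U$. Also $\rho_t\le C\varepsilon\,\varsigma_{t,2\varepsilon}$ on $\{|g|\le\varepsilon\}$. It follows that $\rho_t(U\cap\{g=0\})=0$, and that for $\varepsilon\le\varepsilon_0$,

$$\rho_t(|d\theta^\varepsilon|)\le C,\qquad\rho_t(|\theta^\varepsilon-\theta|)\le C\varepsilon. \tag{13}$$

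**Step 2: each term converges.** Let $(t,\varepsilon)\to(s,0)$. We have $\rho_t\to\rho_s$ weakly and $\rho_s(U\cap\{g=0\})=0$. So the right side of (12) tends to $-\int_{g>0}\mathcal D_s(\zeta Z)\,d\rho_s$.

Any vague limit point $\varsigma$ of $\varsigma_{t,\varepsilon}$ in $U$ is therefore carried by $\Lambda_s$ and satisfies

$$\varsigma\big(\zeta\,dg(P_sZ)\big)=-\int_{g>0}\mathcal D_s(\zeta Z)\,d\rho_s\qquad\text{for all }\zeta\in C_c^\infty(U).$$

Since $dg(P_sZ)\ge1$, this determines $\varsigma$. Thus $\varsigma_{t,\varepsilon}$ converges vaguely in $U$.

Fix $k$, put $W_t=(f_t^k)_*X_t$, and choose $\zeta\in C_c^\infty(U)$ equal to $1$ on $K$. By invariance of $\rho_t$,

$$\kappa_k(t,\varepsilon)=\rho_t\big(\chi(g/\varepsilon)\,dh(W_t)\big)+\varsigma_{t,\varepsilon}\big(\zeta h\,dg(W_t)\big).$$

The first term converges because $\rho_s(\{g=0\}\cap\operatorname{supp}h)=0$. The second converges by vague convergence. So the limit $\kappa_k(s)$ exists. It is continuous in $s$, because it is a joint limit in $(t,\varepsilon)$.

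**Step 3: uniform decay.** Split $X_t$ into its stable and unstable parts for $f_t$, and apply (11) to the unstable part:

$$\kappa_k(t,\varepsilon)=\rho_t\big(d\theta^\varepsilon((f_t^k)_*X_t^s)\big)-\rho_t\big((\theta^\varepsilon\circ f_t^k)\,\mathcal D_tX_t\big).$$

The first term is $O(\lambda^k)$ by (13). In the second, replace $\varepsilon$ by $\delta=\max(\varepsilon,\varepsilon_0\lambda^{k/2})$. Either nothing changes, or (13) shows that the error is $O(\lambda^{k/2})$.

The function $\mathcal D_tX_t$ is uniformly Hölder and has mean zero. So (3), transported by $\pi_t$, bounds the resulting term by $C\lambda^k/\delta\le C'\lambda^{k/2}$. Hence

$$|\kappa_k(t,\varepsilon)|\le C\lambda^{k/2}\qquad\text{for all small }t\text{ and all }\varepsilon\le\varepsilon_0. \tag{14}$$

**Step 4: conclusion.** By Lemma 5 and (14),

$$\rho_t(\theta^\varepsilon)-\rho_0(\theta^\varepsilon)=\int_0^t\sum_{k\ge0}\kappa_k(s,\varepsilon)\,ds.$$

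Let $\varepsilon\to0$. By (13), Step 2, (14) and dominated convergence,

$$\rho_t(\theta)-\rho_0(\theta)=\int_0^t\sum_{k\ge0}\kappa_k(s)\,ds.$$

The integrand is a uniformly convergent series of continuous functions. This proves Theorem B in the mixing case.

In general, apply the argument to $f_t^q$ on each mixing piece. The vector field of this family is $\sum_{j=0}^{q-1}(f_t^j)_*X_t$. Steps 2 and 3 work with any vector field that is $C^2$ in $(t,x)$ in place of $X_t$, so they apply to each summand separately. After averaging over the pieces, the $n$-th term for the $j$-th summand is $\kappa_{nq+j}$. This gives the same series and its exponential decay. ∎
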